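\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{sp}

\begin{document}

\title[Generic resonances from a Fourier expansion]
{Generic non-trivial resonances from a Fourier expansion of the trace}
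\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Adam's theorem that a generic small real analytic
perturbation of a hyperbolic automorphism of the $2$-torus has non-trivial
Ruelle resonances. One elementary inequality and the exponential decay of
Fourier coefficients yield both the nuclearity of the Koopman operator and the
first order expansion of its trace. We also recover the corresponding statements
on the dynamical determinant, the transfer operator and the preservation of
volume.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\in\mathrm{SL}_2(\Z)$ be hyperbolic and let $T=M+\psi$ be a small real
analytic perturbation of its action on $\T^2=\R^2/\Z^2$. The dynamical
determinant
\begin{equation}\label{e:det}
 d_T(z)\coloneqq\exp\Bigl(-\sum_{j\ge1}\frac{z^j}{j}
 \sum_{T^jx=x}|\det(I-\D_xT^j)|^{-1}\Bigr)
\end{equation}
extends to an entire function, whose zeroes are called the Ruelle resonances of
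$T$. For the linear map, $d_M(z)=1-z$. Adam \cite{Adam} proved that a resonance
other than $1$ appears for $M+\epsilon\psi$ whenever $\psi$ lies outside an
explicit closed hyperplane and $\epsilon\ne0$ is small. More precisely, he showed
that the Koopman operator $\cK_Tf\coloneqq f\circ T$ is nuclear on an anisotropic
Hilbert space and that
$\Tr\cK_{M+\epsilon\psi}=1+\epsilon B_M(\psi)+O(\epsilon^2)$ for a non-zero linear
functional $B_M$. We prove this again, on the same space and with explicit
constants, in Theorems~\ref{t:nuclear} and~\ref{t:main}.

Nuclear operators were applied to analytic expanding maps by Ruelle \cite{Ruelle},
and to analytic hyperbolic systems by Rugh \cite{Rugh} and Fried \cite{Fried}. The
Hilbert space used here, and the nuclearity of $\cK_T$ on it, are due to Faure and
Roy \cite{FR}; Adam points out that the space is already sketched in \cite{Fried}.
Naud \cite{Naud} used it for weighted operators. Slipantschuk, Bandtlow and Just
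\cite{SBJ1,SBJ2} and Pollicott and Sewell \cite{PS} computed the resonances of
special rational maps, and J\'ez\'equel \cite{Jez} showed that the analytic Anosov
diffeomorphisms of $\T^2$ with infinitely many resonances are dense. Nuclearity
theorems more general than the one needed here are obtained in \cite{SBJ2} with
Hardy spaces on Reinhardt domains, and in \cite{Jez} with an FBI transform.

The proof in \cite{Adam} has three stages. Nuclearity is derived from an estimate
on oscillatory integrals and an inequality with four cases. The trace is then
rewritten as a sum over the fixed points of $T$, using structural stability.
Finally these fixed points are followed with the implicit function theorem.

We keep the idea of detecting resonances by the first variation of the trace,
which Adam credits to Naud, and we read everything off the identity
\[
 e^{2\pi\ii n^*T(x)}=e^{2\pi\ii n^*\psi(x)}\,e^{2\pi\ii n^*Mx},\qquad n\in\Z^2.
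\]
The linear map shrinks the anisotropic norm of the $n$-th mode by a factor
exponentially small in $n$. For small $\psi$, the crudest bound on the multiplier
$e^{2\pi\ii n^*\psi}$ uses up only half of the exponent. This gives nuclearity,
with no cases to distinguish. Replacing the multiplier by $1+2\pi\ii n^*\psi$
gives the expansion of the trace, so the second and third stages are not needed.
The identity itself is already present in the matrix elements of \cite{FR}, and
the estimate of the image of each mode follows \cite[\S2]{SBJ1}, where it is
carried out for the cat map and for a family of Blaschke deformations.

Section~\ref{s:space} contains the space and the inequality which expresses
hyperbolicity. Nuclearity is proved in Section~\ref{s:nuclear} and the main theorem
in Section~\ref{s:koopman}. Besides elementary Fourier analysis, the proof uses
only the basic theory of trace class operators, including Lidskii's theorem.
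Section~\ref{s:transfer} treats the transfer operator and the volume. The known
trace formula serves only to translate eigenvalues into zeroes of \eqref{e:det};
we prove it in the Appendix.

\section{The anisotropic Hilbert space}\label{s:space}

Throughout, we fix $r>0$ and a hyperbolic matrix $M\in\mathrm{SL}_2(\Z)$, with
eigenvalues of modulus $\lambda>1$ and $\lambda^{-1}$. A star denotes the
transpose, and $\|z\|\coloneqq|z_1|+|z_2|$ for $z\in\CC^2$. We put
\[
 \varphi_k(x)\coloneqq e^{2\pi\ii k^*x},\qquad
 \hat u(k)\coloneqq\int_{\T^2}u\,\varphi_{-k}\dd x,\qquad k\in\Z^2.
\]
Let $\|\cdot\|_r$ be the supremum norm on $\A_r\coloneqq\T^2+\ii(-r,r)^2$. Every
bounded holomorphic function $u$ on $\A_r$ satisfies the classical bound
\begin{equation}\label{e:cauchy}
 |\hat u(k)|\le\|u\|_r\,e^{-2\pi r\|k\|},
\end{equation}
as one sees by integrating over $\T^2+\ii y$ and letting
$y_j\to-r\operatorname{sgn}k_j$. As in \cite{Adam}, the perturbations range over
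the real Banach space
\[
 \cB_r\coloneqq\{\psi\colon\A_r\to\CC^2\mid\psi\text{ is holomorphic and bounded, }
 \psi(\T^2)\subset\R^2\}
\]
with the norm $\|\cdot\|_r$.

Write $y=y^++y^-$ for the splitting of $y\in\R^2$ along the expanding and the
contracting eigenline of $M^*$, and set
\[
 G(y)\coloneqq\|y^+\|-\|y^-\|,\qquad
 \theta\coloneqq1-\lambda^{-1},\qquad
 \kappa\coloneqq\max_{\|y\|=1}\bigl(\|y^+\|+\|y^-\|\bigr).
\]

\begin{definition}[Hilbert space $\cH_c$]
For $c\in\R$, let $\cH_c$ be the Hilbert space of formal Fourier series
$f=\sum_n\hat f(n)\varphi_n$ with
\[
 \|f\|_{\cH_c}^2\coloneqq\sum_{n\in\Z^2}|\hat f(n)|^2e^{-4\pi cG(n)}<\infty.
\]
Its scalar product $\langle\cdot,\cdot\rangle$ is linear in the second argument.
\end{definition}

The functions $\varrho_n\coloneqq e^{2\pi cG(n)}\varphi_n$ form an orthonormal
basis, so for $c>0$ this is the space called $\cH_{A_{M,c}}$ in \cite{Adam}. We
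identify smooth functions with their Fourier series. In the language of
\cite{FRS,Jez}, $G$ is an escape function.

\begin{lemma}[Escape inequality]\label{l:escape}
For all $y,y'\in\R^2$,
\[
 G(y')-G(y)\ge\theta\|y\|-\kappa\|y'-M^*y\|.
\]
\end{lemma}

\begin{proof}
We have $G(M^*y)-G(y)=(\lambda-1)\|y^+\|+(1-\lambda^{-1})\|y^-\|\ge\theta\|y\|$,
and the triangle inequality gives $|G(y')-G(M^*y)|\le\kappa\|y'-M^*y\|$.
\end{proof}

For the rest of the paper we fix any $c$ with
\begin{equation}\label{e:constants}
 0<c<r/\kappa,\qquad\text{and we put}\qquad\delta\coloneqq c\theta/2.
\end{equation}

\section{Nuclearity of the Koopman operator}\label{s:nuclear}

An operator on a Hilbert space is nuclear of order $0$ if it has the form
$\sum_j\langle a_j,\cdot\rangle b_j$ with $\sum_j(\|a_j\|\|b_j\|)^p<\infty$ for
every $p>0$. It is then of trace class, and its trace is the sum of its diagonal
entries in any orthonormal basis. By Lidskii's theorem \cite[Chapter~3]{Simon},
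the trace is also the sum of the non-zero points of the spectrum, each counted
with its finite algebraic multiplicity.

\begin{theorem}[Nuclearity]\label{t:nuclear}
Let $\psi\in\cB_r$ with $\|\psi\|_r\le\delta$, and let $T=M+\psi$. The map
$f\mapsto f\circ T$ extends from the trigonometric polynomials to an operator
$\cK_T$ on $\cH_c$ which is nuclear of order $0$. For all $m,n\in\Z^2$,
\begin{equation}\label{e:bound}
 |\langle\varrho_m,\cK_T\varrho_n\rangle|
 \le e^{-2\pi\delta\|n\|}\,e^{-2\pi(r-c\kappa)\|m-M^*n\|}.
\end{equation}
\end{theorem}

\begin{proof}
Put $u_n\coloneqq e^{2\pi\ii n^*\psi}$, so that
$\varphi_n\circ T=u_n\varphi_{M^*n}$ and $\|u_n\|_r\le e^{2\pi\delta\|n\|}$. The
coefficient of $\varrho_m$ in the Fourier series of $\varrho_n\circ T$ is
\begin{equation}\label{e:entry}
 e^{-2\pi c(G(m)-G(n))}\;\hat u_n(k),\qquad\text{where }k=m-M^*n.
\end{equation}
By Lemma~\ref{l:escape}, the first factor is at most
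$e^{-4\pi\delta\|n\|+2\pi c\kappa\|k\|}$. By \eqref{e:cauchy}, the second has
modulus at most $e^{2\pi\delta\|n\|-2\pi r\|k\|}$. The product of these bounds is
the right-hand side of \eqref{e:bound}. Since $r>c\kappa$, summing the squares
over $m$ gives $\|\varrho_n\circ T\|_{\cH_c}\le C_0e^{-2\pi\delta\|n\|}$, with
$C_0$ independent of $n$. Hence
$\cK_T\coloneqq\sum_n\langle\varrho_n,\cdot\rangle\,\varrho_n\circ T$ is nuclear
of order $0$, and it is the required extension.
\end{proof}

\begin{remark}
The short proof does not come from a stronger hypothesis. In \cite{Adam}, both
$\psi$ and $\D\psi$ are assumed to be small on $\A_r$. In \cite{FR}, $\psi$ is
real analytic and $C^1$-small on $\T^2$ only, and $c$ may depend on $\psi$. That
case is covered too, because the proof uses only
$\|\operatorname{Im}\psi\|_r\le\delta$. If
$\|\partial_1\psi\|+\|\partial_2\psi\|<\theta/(4\kappa)$ on $\T^2$, then
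$\|\operatorname{Im}\psi\|_r\le r\theta/(4\kappa)$ for all small $r$, and we may
take $c=r/(2\kappa)$.
\end{remark}

\section{Non-trivial resonances of the Koopman operator}\label{s:koopman}

The fixed points of $M$ on $\T^2$ form the group
$\Gamma\coloneqq(I-M)^{-1}\Z^2/\Z^2$, of order $N_M\coloneqq|\det(I-M)|$. Adam's
functional is
\[
 B_M\colon\cB_r\to\R,\qquad
 B_M(\psi)\coloneqq\frac1{N_M}\sum_{x\in\Gamma}\Tr\bigl((I-M)^{-1}\D_x\psi\bigr).
\]
The following is the main theorem of \cite[\S4]{Adam}, with a remainder that is
uniform in $\psi$.

\begin{theorem}[Generic non-trivial resonances]\label{t:main}
The set $\cG\coloneqq\{\psi\in\cB_r\mid B_M(\psi)\ne0\}$ is open and dense in
$\cB_r$. For all $\psi\in\cB_r$ with $\|\psi\|_r\le\delta$,
\begin{equation}\label{e:expansion}
 |\Tr\cK_{M+\psi}-1-B_M(\psi)|\le C\|\psi\|_r^2,\qquad
 C\coloneqq4\pi^2\sum_{n\in\Z^2}\|n\|^2e^{-2\pi\delta\|n\|}.
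\end{equation}
In particular, $\Tr\cK_{M+\epsilon\psi}=1+\epsilon B_M(\psi)+O(\epsilon^2)$ for
every $\psi\in\cB_r$. For every $\psi\in\cG$ there is $\epsilon_0>0$ such that
\[
 \spec(\cK_{M+\epsilon\psi})\setminus\{0,1\}\ne\emptyset
 \qquad\text{for all real $\epsilon$ with }0<|\epsilon|<\epsilon_0.
\]
\end{theorem}

We first write $B_M$ in Fourier coordinates, by Poisson summation on $\Gamma$.
Set $k_n\coloneqq(I-M^*)n$ for $n\in\Z^2$; the map $n\mapsto k_n$ is injective.

\begin{lemma}[Fourier form of $B_M$]\label{l:poisson}
For all $\psi\in\cB_r$,
\[
 B_M(\psi)=2\pi\ii\sum_{n\in\Z^2}n^*\hat\psi(k_n).
\]
\end{lemma}

\begin{proof}
The character $\varphi_k$ is trivial on $\Gamma$ exactly when $k^*(I-M)^{-1}=n^*$
for some $n\in\Z^2$, that is, when $k=k_n$. Its mean over $\Gamma$ is $1$ in this
case and $0$ otherwise. Now take the mean over $\Gamma$ of the absolutely
convergent series
\[
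 \Tr\bigl((I-M)^{-1}\D_x\psi\bigr)
 =2\pi\ii\sum_{k\in\Z^2}k^*(I-M)^{-1}\hat\psi(k)\,\varphi_k(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\|\psi\|_r\le\delta$ and write $u_n=1+2\pi\ii n^*\psi+v_n$. The weights in
\eqref{e:entry} cancel on the diagonal, so Lemma~\ref{l:poisson} gives
\begin{equation}\label{e:trace}
 \Tr\cK_{M+\psi}=\sum_n\hat u_n(k_n)=1+B_M(\psi)+\sum_n\hat v_n(k_n).
\end{equation}
From $|e^w-1-w|\le|w|^2e^{|w|}$ we get
$\|v_n\|_r\le4\pi^2\|n\|^2\|\psi\|_r^2\,e^{2\pi\delta\|n\|}$.
Lemma~\ref{l:escape} with $y=y'=n$ gives $\kappa\|k_n\|\ge\theta\|n\|$, and hence
$r\|k_n\|\ge2\delta\|n\|$ by \eqref{e:constants}. Therefore \eqref{e:cauchy}
yields
\[
 |\hat v_n(k_n)|\le4\pi^2\|n\|^2\|\psi\|_r^2\,e^{-2\pi\delta\|n\|},
\]
which proves \eqref{e:expansion}.

The linear functional $B_M$ is continuous by Lemma~\ref{l:poisson} and
\eqref{e:cauchy}. It is not zero: for $p\in\Z^2\setminus\{0\}$ and
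$\alpha\in\R^2$, the same lemma shows that
\begin{equation}\label{e:example}
 \psi_{p,\alpha}(x)\coloneqq\frac{\sin(2\pi k_p^*x)}{2\pi}\,\alpha
 \qquad\text{satisfies}\qquad B_M(\psi_{p,\alpha})=p^*\alpha.
\end{equation}
Thus $\cG$ is the complement of a closed hyperplane, so it is open and dense.

Finally, let $\psi\in\cG$. By \eqref{e:expansion}, we have
$0<|\Tr\cK_{M+\epsilon\psi}-1|<1$ for all small $\epsilon\ne0$, so the trace is
not an integer. By Lidskii's theorem, the spectrum is not contained in $\{0,1\}$.
\end{proof}

For small $\epsilon$, the map $M+\epsilon\psi$ is an Anosov diffeomorphism, since
these form a $C^1$-open set \cite{KH}. This fact was not used above.

\begin{corollary}[Zeroes of the dynamical determinant]\label{c:det}
For $\psi\in\cG$ and all small $\epsilon\ne0$, the function $d_{M+\epsilon\psi}$
is entire and vanishes at some point other than $1$.
\end{corollary}

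\begin{proof}
For a trace class operator $\cK$, the Fredholm determinant $\det(I-z\cK)$ is
entire, its zeroes are the inverses of the non-zero eigenvalues, and it equals
$\exp(-\sum_{j\ge1}z^j\Tr\cK^j/j)$ near $0$ \cite[Chapters~3 and~5]{Simon}.
Lemma~\ref{l:trace} thus gives $d_T(z)=\det(I-z\cK_T)$ for $T=M+\epsilon\psi$, and
Theorem~\ref{t:main} applies.
\end{proof}

\section{Non-trivial resonances of the transfer operator}\label{s:transfer}

Since $G$ is even, the bilinear pairing $(g,f)\coloneqq\sum_n\hat g(-n)\hat f(n)$
identifies $\cH_{-c}$ with the dual of $\cH_c$. On smooth functions it equals
$\int gf\dd x$. For $T$ as in Theorem~\ref{t:nuclear}, let
$\cL_T\colon\cH_{-c}\to\cH_{-c}$ be the transpose of $\cK_T$.

\begin{corollary}[Transfer operator]\label{c:transfer}
The operator $\cL_T$ is nuclear of order $0$ and $\det(I-z\cL_T)=d_T(z)$. If $T$
is a diffeomorphism, then
\[
 \cL_Tg=\frac{g}{|\det\D T|}\circ T^{-1}
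\]
for every trigonometric polynomial $g$. For $\psi\in\cG$ and all small
$\epsilon\ne0$, we have
$\spec(\cL_{M+\epsilon\psi})\setminus\{0,1\}\ne\emptyset$.
\end{corollary}

\begin{proof}
Transposition preserves nuclearity of order $0$, the spectrum and the traces of
all powers. So Theorems~\ref{t:nuclear} and~\ref{t:main} and Lemma~\ref{l:trace}
give everything except the formula for $\cL_Tg$. That follows by changing
variables in $(\cL_Tg,\varphi_n)=\int g\cdot(\varphi_n\circ T)\dd x$.
\end{proof}

The last result of \cite{Adam} concerns the volume. We too use perturbations of
rank one, namely those in \eqref{e:example}.

\begin{lemma}[Volume]
The set $\cG$ contains a map $\psi$ with
$\det(M+\epsilon\D_x\psi)=1$ for all $\epsilon$ and all $x\in\T^2$. It also
contains a map $\psi$ such that, for every $\epsilon\ne0$,
$|\det(M+\epsilon\D_x\psi)|\ne1$ for almost all $x\in\T^2$.
\end{lemma}

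\begin{proof}
Fix $p\in\Z^2\setminus\{0\}$. As $M$ has no rational eigenvalue, the rows $p^*$
and $k_p^*M^{-1}=p^*M^{-1}-p^*$ are linearly independent. Given $b\in\R$, we can
therefore choose $\alpha$ with $p^*\alpha=1$ and $k_p^*M^{-1}\alpha=b$. Then
$\psi_{p,\alpha}\in\cG$ by \eqref{e:example}, and
\[
 \det(M+\epsilon\D_x\psi_{p,\alpha})
 =\det\bigl(I+\epsilon\cos(2\pi k_p^*x)\,M^{-1}\alpha k_p^*\bigr)
 =1+\epsilon b\cos(2\pi k_p^*x).
\]
Take $b=0$ for the first claim and $b=1$ for the second.
\end{proof}

\appendix
\section{The trace formula}

The next lemma is \cite[Proposition~9]{FR}. We follow the change of variables
used there and in \cite{Adam}. To justify it for all iterates, we use $G$ as a
Lyapunov function, in the manner of Lewowicz \cite{Lew}.

\begin{lemma}[Traces of the iterates]\label{l:trace}
For $T$ as in Theorem~\ref{t:nuclear} and every $j\ge1$,
\[
 \Tr\cK_T^j=\sum_{T^jx=x}|\det(I-\D_xT^j)|^{-1}.
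\]
\end{lemma}

\begin{proof}
Let $x\in\T^2$ and $y\in\R^2$, and choose $s\in\{\pm1\}^2$ with
$\|(\D_x\psi)^*y\|=y^*(\D_x\psi)s$. Cauchy's estimate for
$t\mapsto y^*\psi(x+ts)$ on the disc $|t|<r$ bounds this number by
$\delta\|y\|/r\le\theta\|y\|/(2\kappa)$. By Lemma~\ref{l:escape},
\[
 G\bigl((\D_xT)^*y\bigr)\ge G(y)+\theta\|y\|/2.
\]
By the chain rule, $G((\D_xT^j)^*y)>G(y)$ for $y\ne0$, so $1$ is not an eigenvalue
of $\D_xT^j$. Thus $F(x)\coloneqq x-T^jx$ is a local diffeomorphism of $\T^2$,
hence a finite covering. It sends Lebesgue measure to the measure with the smooth
density $h(z)\coloneqq\sum_{F(x)=z}|\det\D_xF|^{-1}$.

If $f\in\cH_c$ is a smooth function, then its Fourier partial sums converge to $f$
both in $\cH_c$ and uniformly. Fourier coefficients are continuous for both kinds
of convergence, so $\cK_Tf=f\circ T$, which is again a smooth function in $\cH_c$.
By induction, $\cK_T^j\varphi_n=\varphi_n\circ T^j$. Consequently,
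\[
 \Tr\cK_T^j=\sum_{n\in\Z^2}\int_{\T^2}e^{-2\pi\ii n^*F(x)}\dd x
 =\sum_{n\in\Z^2}\hat h(n)=h(0).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adam} A.~Adam, \emph{Generic non-trivial resonances for Anosov
diffeomorphisms}, Nonlinearity \textbf{30} (2017), 1146--1164; arXiv:1605.06493.

\bibitem{FR} F.~Faure and N.~Roy, \emph{Ruelle--Pollicott resonances for real
analytic hyperbolic maps}, Nonlinearity \textbf{19} (2006), 1233--1252.

\bibitem{FRS} F.~Faure, N.~Roy and J.~Sj\"ostrand, \emph{Semi-classical approach
for Anosov diffeomorphisms and Ruelle resonances}, Open Math. J. \textbf{1}
(2008), 35--81.

\bibitem{Fried} D.~Fried, \emph{Meromorphic zeta functions for analytic flows},
Comm. Math. Phys. \textbf{174} (1995), 161--190.

\bibitem{Jez} M.~J\'ez\'equel, \emph{Distribution of Ruelle resonances for
real-analytic Anosov diffeomorphisms}, Ann. H. Lebesgue \textbf{7} (2024),
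673--726.

\bibitem{KH} A.~Katok and B.~Hasselblatt, \emph{Introduction to the Modern Theory
of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{Lew} J.~Lewowicz, \emph{Lyapunov functions and topological stability},
J. Differential Equations \textbf{38} (1980), 192--209.

\bibitem{Naud} F.~Naud, \emph{On the rate of mixing of circle extensions of Anosov
maps}, arXiv:1612.05011.

\bibitem{PS} M.~Pollicott and B.~Sewell, \emph{Explicit examples of resonances for
Anosov maps of the torus}, Nonlinearity \textbf{36} (2023), 110--132.

\bibitem{Ruelle} D.~Ruelle, \emph{Zeta-functions for expanding maps and Anosov
flows}, Invent. Math. \textbf{34} (1976), 231--242.

\bibitem{Rugh} H.~H.~Rugh, \emph{The correlation spectrum for hyperbolic analytic
maps}, Nonlinearity \textbf{5} (1992), 1237--1263.

\bibitem{Simon} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed.,
American Mathematical Society, 2005.

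\bibitem{SBJ1} J.~Slipantschuk, O.~F.~Bandtlow and W.~Just, \emph{Complete
spectral data for analytic Anosov maps of the torus}, Nonlinearity \textbf{30}
(2017), 2667--2686; arXiv:1605.02883.

\bibitem{SBJ2} J.~Slipantschuk, O.~F.~Bandtlow and W.~Just, \emph{Resonances for
rational Anosov maps on the torus}, arXiv:2211.05925.

\end{thebibliography}

\end{document}
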